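\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\F{\mathbb F}
\newcommand\hgt{\operatorname{ht}}

\begin{document}
\title{A short proof that obstructions for matroid path-width and linear rank-width are small}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kant\'e, Kim, Kwon, and Oum (2023) proved that if an excluded minor for the class of matroids of path-width at most~$k$ is representable over a finite field~$\F$, then it has at most $2^{\abs{\F}^{O(k^2)}}$ elements. We give a short proof from submodularity and Tutte's linking theorem. The proof does not use a representation. It shows that every excluded minor has fewer than $31^{(k+2)^2}$ elements, and so there are only finitely many of them. The same argument gives the same bound for the excluded pivot-minors for the class of graphs of linear rank-width at most~$k$.
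\end{abstract}

\section{Introduction}

The \emph{excluded minors} for a minor-closed class of graphs or matroids are the minor-minimal graphs or matroids outside the class. For graphs there are always finitely many, by the theorem of Robertson and Seymour~\cite{RS}, but that theorem does not say how large they can be. For graphs of path-width at most~$k$, Lagergren~\cite{Lagergren} obtained the explicit bound of $2^{O(k^4)}$ edges.

We consider the corresponding problem for matroids. A matroid $M$ with rank function $r$ has \emph{path-width} at most~$k$ if its elements can be ordered so that
\[
\lambda_M(X)=r(X)+r(E(M)-X)-r(E(M))
\]
is at most $k$ for every initial segment $X$. Let $\F$ be a finite field. It follows from a well-quasi-ordering theorem of Geelen, Gerards, and Whittle~\cite{GGW} that only finitely many excluded minors for this class are $\F$-representable. Kant\'e, Kim, Kwon, and Oum~\cite[Theorem~1.1]{KKKO} proved that each of these has at most $2^{\abs{\F}^{O(k^2)}}$ elements. An earlier preprint of Kant\'e and Kwon~\cite{KK}, which adapts Lagergren's method, also states a doubly exponential bound. Our purpose is to give a short proof of the theorem of~\cite{KKKO}, in the following stronger form.

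\begin{theorem}\label{thm:main}
Let $k\ge0$ be an integer. If $M$ is an excluded minor for the class of matroids of path-width at most~$k$, then $\abs{E(M)}<31^{(k+2)^2}$.
\end{theorem}

This implies their theorem, because $31^{(k+2)^2}\le 2^{45k^2}\le 2^{\abs{\F}^{6k^2}}$ for $k\ge1$. Since $M$ need not be representable, it also shows that the whole list of excluded minors is finite, which was left open in~\cite{KKKO}. For $k=2$, Kalampakas~\cite{Kalampakas} recently bounded the diameter of the $2$-sum decomposition tree of an arbitrary excluded minor. For branch-width, a bound on the size of all excluded minors is due to Geelen, Gerards, Robertson, and Whittle~\cite{GGRW}.

The proof also applies to the linear rank-width of graphs, for which the bound in \cite[Theorem~1.2]{KKKO} is $2^{2^{O(k^2)}}$.

\begin{theorem}\label{thm:main2}
Let $k\ge0$ be an integer. If $G$ is an excluded pivot-minor for the class of graphs of linear rank-width at most~$k$, then $\abs{V(G)}<31^{(k+2)^2}$.
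\end{theorem}

Pivot-minors are vertex-minors, and so a graph that is minimal under taking vertex-minors is also minimal under taking pivot-minors.

\begin{corollary}
The bound of Theorem~\ref{thm:main2} holds for excluded vertex-minors as well.
\end{corollary}

Here is how the two proofs compare. We keep the plan of~\cite{KKKO}, which goes back to Lagergren: remove the elements between two nested cuts, using Tutte's linking theorem, and show that the path-width does not drop. To find the two cuts, Kant\'e et al.\ take a linked path-decomposition~\cite{Nagamochi}, extract doubly exponentially many cuts of the same value, and identify their boundary spaces. They then apply the pigeonhole principle to the \emph{full sets} of these cuts. Full sets are the tables of a dynamic programming algorithm of Jeong, Kim, and Oum~\cite{JKO}, built on the typical sequences of Bodlaender and Kloks~\cite{BK}, and the proof relies on the results of~\cite{JKO} that count and combine them. For cutwidth, Giannopoulou et al.~\cite{GPRTW} replace typical sequences by a direct rearrangement argument, but they too count types of partial solutions.

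We need no linked decompositions, boundary spaces, or types of partial solutions. One extremal choice gives an ordered set $I$ whose large subsets are no cheaper to separate or to lay out than $I$ itself. We remove a small part of $I$ and take an optimal layout of the resulting minor. Then we take the remaining elements of $I$ out of this layout, and put all of $I$ back as a single block. The choice of $I$ guarantees a position at which the old layout already paid the full cost of this block, and so the width does not increase.

Rearranging an optimal decomposition so that it displays a highly connected set is a known technique for branch-width~\cite{GGRW}, and the uncrossing inequalities that we use for it are standard; see~\cite{Nagamochi} for their use on linear layouts. To locate the position of the block, we borrow the moving-knife procedure of Dubins and Spanier~\cite{DS} and the theorem of Erd\H{o}s and Szekeres~\cite{ES} for five numbers.

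Section~\ref{sec:prelim} collects the definitions and states Tutte's linking theorem. We choose the set $I$ in Section~\ref{sec:height} and find the position for it in Section~\ref{sec:cuts}. Theorems~\ref{thm:main} and~\ref{thm:main2} are proved in Sections~\ref{sec:proof} and~\ref{sec:lrw}.

\section{Preliminaries}\label{sec:prelim}

A set $W$ is \emph{between} $X$ and $Y$ if $X\subseteq W\subseteq Y$. Monotonicity of a function on sets always refers to inclusion.

\subsection{Path-width}

A \emph{connectivity function} on a finite set $E$ is a function $f:2^E\to\mathbb Z$ such that $f(\emptyset)=0$, $f(X)=f(E-X)$, and
\begin{equation}\label{eq:sub}
f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)
\end{equation}
for all $X,Y\subseteq E$. Replacing $Y$ with its complement in the submodular inequality~\eqref{eq:sub} gives
\begin{equation}\label{eq:posi}
f(X)+f(Y)\ge f(X-Y)+f(Y-X),
\end{equation}
and the case $X=Y$ shows that $f$ is non-negative.

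A \emph{linear layout} of a set is an ordering of its elements. Its \emph{prefixes} and \emph{suffixes} are its initial and final segments, regarded as sets; the empty set and the whole set are included. The \emph{width} of a linear layout of $E$ is the largest value of $f$ on a prefix, or equivalently on a suffix. Thus reversal preserves the width. The \emph{path-width} of $f$ is the least width of a linear layout of~$E$.

Let us call a connectivity function $g$ on a set $E'\subseteq E$ a \emph{reduction} of $f$ if $f-g$ is non-decreasing on the subsets of $E'$. As $f-g$ vanishes at $\emptyset$, a reduction has the following property for each $X\subseteq E'$:
\begin{equation}\label{eq:agree}
\text{if $g(X)\ge f(X)$, then $g$ and $f$ agree on all subsets of $X$.}
\end{equation}

\subsection{Matroids and minors}

For a matroid $M$, the function $\lambda_M$ is a connectivity function, and its path-width is the path-width of $M$. The next lemma is a form of a well-known fact; compare \cite[(5.3)]{GGW}.

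\begin{lemma}\label{lem:minor}
If $N$ is a minor of a matroid $M$, then $\lambda_N$ is a reduction of $\lambda_M$.
\end{lemma}
\begin{proof}
Let $N=M/C\setminus D$, let $E=E(M)$, and let $r$ be the rank function of $M$. For $X\subseteq E(N)$, the rank of $X$ in $N$ is $r(X\cup C)-r(C)$. So, up to an additive constant, $\lambda_M(X)-\lambda_N(X)$ is equal to
\[
\bigl(r(X)-r(X\cup C)\bigr)+\bigl(r(E-X)-r(E-X-D)\bigr).
\]
Both terms are non-decreasing in $X$, because $r$ is submodular.
\end{proof}

\subsection{Tutte's linking theorem}

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:tutte}
For disjoint sets $S$ and $T$ of elements of a matroid $M$, some minor $N$ of $M$ with ground set $S\cup T$ satisfies
\[
\lambda_N(S)=\min_{S\subseteq Z\subseteq E(M)-T}\lambda_M(Z).
\]
\end{theorem}

\section{Heights}\label{sec:height}

Let $f$ be a connectivity function on $E$. The \emph{height} $\hgt(I)$ of a set $I\subseteq E$ is the least integer $h\ge0$ such that $I$ has a linear layout in which every prefix $P$ satisfies
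\begin{equation}\label{eq:height}
f(Z\cap P)\le f(Z)+h\quad\text{and}\quad f(Z-P)\le f(Z)+h\qquad\text{for all }Z\subseteq I.
\end{equation}
In words, splitting any subset of $I$ at any point of the layout costs at most $h$ extra. By restricting the layout, we see that $\hgt(J)\le\hgt(I)$ whenever $J\subseteq I$.

\begin{lemma}\label{lem:chain}
Let $Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_n\subseteq E$, where $\abs{Y_t-Y_{t-1}}\le1$ for $1\le t\le n$. Then
\[
\hgt(Y_n-Y_0)\le\max_{0\le t\le n}f(Y_t)-\min_{Y_0\subseteq W\subseteq Y_n}f(W).
\]
\end{lemma}
\begin{proof}
The sets $Y_t-Y_0$ are the prefixes of a linear layout of $Y_n-Y_0$. For $Z\subseteq Y_n-Y_0$, inequalities \eqref{eq:sub} and \eqref{eq:posi} give
\begin{align*}
f(Z\cap Y_t)&\le f(Z)+f(Y_t)-f(Y_t\cup Z),\\
f(Z-Y_t)&\le f(Z)+f(Y_t)-f(Y_t-Z),
\end{align*}
and both $Y_t\cup Z$ and $Y_t-Z$ are between $Y_0$ and $Y_n$.
\end{proof}

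We can now choose the set $I$.

\begin{lemma}\label{lem:choice}
Suppose that $f$ has path-width at most $w$ and $\abs{E}\ge31^{(w+1)^2}$. Then there are a positive integer $m$ and a set $I\subseteq E$ with $\abs{I}\ge31m$ such that the following hold for every $Z\subseteq I$ with $\abs{Z}\ge m$.
\begin{enumerate}[(i)]
\item $f(Z)\ge f(I)$.
\item If $f(Z)\le f(I)+2\hgt(I)$, then $\hgt(Z)=\hgt(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi(Z)=f(Z)+(\hgt(Z)+1)^2$, which is a positive integer. Applying Lemma~\ref{lem:chain} to the prefixes of an optimal layout of $E$, we get $\hgt(E)\le w$, and so $\abs{E}\ge31^{\Phi(E)}$. Among all sets $I\subseteq E$ with $\abs{I}\ge31^{\Phi(I)}$, choose one with $\Phi(I)$ minimum, and let $m=31^{\Phi(I)-1}$.

If $Z\subseteq I$ and $\abs{Z}\ge m$, then $\Phi(Z)\ge\Phi(I)$ by this choice. Since $\hgt(Z)\le\hgt(I)$, we obtain (i). If (ii) failed, then we would have $\Phi(Z)\le f(I)+2\hgt(I)+\hgt(I)^2<\Phi(I)$.
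\end{proof}

\section{Finding five repeated cuts}\label{sec:cuts}

In this section, $f$, $I$, and $m$ are as in Lemma~\ref{lem:choice}. We write $\theta=f(I)$ and $h=\hgt(I)$, and we call a subset of $I$ \emph{large} if it has at least $m$ elements. Thus $f(Z)\ge\theta$ for every large set $Z$. Fix a linear layout $\tau$ of $I$ satisfying \eqref{eq:height}, and let $P_t$ be its prefix of size $t$. Taking $Z=I$ in \eqref{eq:height}, we have
\begin{equation}\label{eq:prefix}
f(P_t)\le\theta+h\quad\text{and}\quad f(I-P_t)\le\theta+h\qquad\text{for all }t.
\end{equation}

By submodularity, $f(U'\cup Y)-f(U\cup Y)$ is a non-increasing function of $Y\subseteq I$ whenever $U\subseteq U'\subseteq E-I$. For $Q\subseteq E-I$, we take $(U,U')$ to be $(\emptyset,Q)$ and then $(Q,E-I)$. Since $f((E-I)\cup Y)=f(I-Y)$, we find that, as functions of $Y\subseteq I$,
\begin{equation}\label{eq:mono}
\begin{aligned}
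&f(Q\cup Y)-f(Y)&&\text{is non-increasing, and}\\
&f(Q\cup Y)-f(I-Y)&&\text{is non-decreasing.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:five}
There are sets $A_1,\ldots,A_5$ with $P_{(6i-1)m}\subseteq A_i\subseteq P_{6im}$ and $f(A_i)=\theta$ for each~$i$, such that $f(Y)=f(I-Y)$ for all $Y$ between $A_1$ and $A_5$.
\end{lemma}
\begin{proof}
For each $i$, the set $J=P_{6im}-P_{(6i-1)m}$ is large, and $f(J)\le f(P_{6im})+h\le\theta+2h$ by \eqref{eq:height} and \eqref{eq:prefix}. So $\hgt(J)=h$ by Lemma~\ref{lem:choice}(ii). By Lemma~\ref{lem:chain} and \eqref{eq:prefix}, some set $A_i$ between $P_{(6i-1)m}$ and $P_{6im}$ has $f(A_i)\le\theta$. If we apply Lemma~\ref{lem:chain} to the sets $I-P_t$ instead, then we get a set $A_i$ in the same range with $f(I-A_i)\le\theta$. We use the second choice for $i=1$ and the first for $i\ge2$.

All the sets $A_i$ and $I-A_i$ are large, so $f$ is at least $\theta$ on them. Hence $f(Y)-f(I-Y)$ is non-negative at $A_1$ and non-positive at $A_5$. It is non-decreasing by \eqref{eq:mono} with $Q=\emptyset$, and therefore it vanishes between $A_1$ and $A_5$. It follows that $f(A_i)=\theta$ for all $i$.
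\end{proof}

We fix these five sets. If $A_1\subseteq Y\subseteq Y'\subseteq A_5$, then \eqref{eq:sub} applied to $Y'$ and $I-Y$ gives
\begin{equation}\label{eq:diff}
f(Y'-Y)\le f(Y')+f(Y)-\theta.
\end{equation}

The next lemma says that a single cut can bound the cost of laying out all of $I$ after a set $Q$.

\begin{lemma}\label{lem:insert}
Let $Q\subseteq E-I$, and let $Y$ be a set between $A_1$ and $A_5$ with $f(Y)\ge\theta+h$. Then $f(Q\cup P)\le f(Q\cup Y)$ for every prefix $P$ of $\tau$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:five}, the two functions in \eqref{eq:mono} coincide between $A_1$ and $A_5$. So both are constant there, with the value $c=f(Q\cup Y)-f(Y)$. If $P\supseteq A_1$, then the first line of \eqref{eq:mono} gives $f(Q\cup P)\le c+f(P)$. Otherwise $P\subseteq P_{6m}\subseteq A_5$, and the second line gives $f(Q\cup P)\le c+f(I-P)$. In both cases, $f(Q\cup P)\le c+\theta+h\le f(Q\cup Y)$ by~\eqref{eq:prefix}.
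\end{proof}

Such a set $Y$ can be read off from an arbitrary linear layout.

\begin{lemma}\label{lem:position}
Let $\sigma$ be a linear layout of a set containing $A_5$. Then there are $j\in\{2,3,4\}$ and a prefix $X$ of $\sigma$ or of its reverse such that $A_{j-1}\cap X$ and $(A_5-A_j)-X$ are large and
\[
f\bigl(A_{j-1}\cup(X\cap A_j)\bigr)\ge\theta+h.
\]
\end{lemma}
\begin{proof}
Let $R_1=A_1$ and $R_i=A_i-A_{i-1}$ for $2\le i\le5$. These sets are disjoint and have at least $5m$ elements each. Starting from the beginning of $\sigma$, we cut off five successive intervals. We end an interval as soon as it contains $m$ elements of some $R_i$ that has no interval yet, and we give the interval to this $R_i$. A set that is still waiting has fewer than $m$ elements in each earlier interval, so all five sets receive an interval.

Any sequence of five distinct numbers has a monotone subsequence of length three~\cite{ES}. So, after reversing $\sigma$ if necessary, there are $i<j<\ell$ such that the intervals of $R_i$, $R_j$, and $R_\ell$ appear in this order. Let $X_0,X_1,\ldots,X_n$ be the successive prefixes of $\sigma$ such that $X_n-X_0$ is the interval of $R_j$. Each $X_t$ contains the interval of $R_i$ and avoids that of $R_\ell$. Thus $A_{j-1}\cap X_t$ and $(A_5-A_j)-X_t$ are large.

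Let $Y_t=A_{j-1}\cup(X_t\cap A_j)$, and suppose that $f(Y_t)<\theta+h$ for all $t$. The set $J=Y_n-Y_0$ has $m$ elements, and $f(J)\le\theta+2h$ by \eqref{eq:diff}. Since all sets between $Y_0$ and $Y_n$ are large, Lemma~\ref{lem:chain} gives $\hgt(J)<h$. This contradicts Lemma~\ref{lem:choice}(ii).
\end{proof}

\section{The proof}\label{sec:proof}

Both theorems will follow from one statement about connectivity functions.

\begin{proposition}\label{prop:main}
Let $f$ be a connectivity function on $E$ of path-width at most $w$, where $\abs{E}\ge31^{(w+1)^2}$. Then there are disjoint sets $S,T\subseteq E$ with $S\cup T\ne E$ such that, for every reduction $g$ of $f$ on $S\cup T$ with
\[
g(S)=\min_{S\subseteq Z\subseteq E-T}f(Z),
\]
the path-width of $f$ is at most the path-width of $g$.
\end{proposition}
\begin{proof}
In the notation of Section~\ref{sec:cuts}, let $S=A_5$ and $T=E-I$. Then $S\cup T\neq E$, because $I-A_5$ is large. Let $g$ be as in the statement. All sets between $S$ and $I$ are large, so $g(S)=\theta=f(S)$. By \eqref{eq:agree}, $g$ and $f$ agree on the subsets of $S$. They also agree on the subsets of $T\cup A_4$, again by \eqref{eq:agree}, because
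\[
g(T\cup A_4)=g(S-A_4)=f(S-A_4)\ge\theta=f(I-A_4)=f(T\cup A_4).
\]

Let $W\subseteq S\cup T$, and let $B$ be a subset of $S$ with $f(B)\le\theta$. As $g(B)\le\theta$ and $g$ is at least $\theta$ on the large subsets of $B$, inequalities \eqref{eq:sub} and \eqref{eq:posi} for $g$ show that
\begin{align}
g(W\cup B)&\le g(W)\quad\text{if $B\cap W$ is large},\label{eq:in}\\
g(W-B)&\le g(W)\quad\text{if $B-W$ is large}.\label{eq:out}
\end{align}

Let $k$ be the path-width of $g$, and let $\sigma$ be a linear layout of $S\cup T$ of width $k$ with respect to $g$. Take $j$ and $X$ from Lemma~\ref{lem:position}; by reversing $\sigma$ if necessary, we may assume that $X$ is a prefix of $\sigma$. Let $Q=X\cap T$. We order $E$ by listing first $Q$ as in $\sigma$, then $I$ as in $\tau$, and finally $T-Q$ as in $\sigma$. We claim that this layout has width at most $k$ with respect to $f$.

A cut before or after the block $I$ has one side of the form $W\cap T$, where $W$ is a prefix of $\sigma$ contained in $X$ or a suffix of $\sigma$ disjoint from $X$. Both $S-X$ and $S\cap X$ are large, and hence so is $S-W$. By \eqref{eq:out} with $B=S$,
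\[
f(W\cap T)=g(W-S)\le g(W)\le k.
\]

Every other cut has one side of the form $Q\cup P$ for a prefix $P$ of $\tau$. Let $Y=A_{j-1}\cup(X\cap A_j)$, so that
\[
Q\cup Y=(X\cup A_{j-1})-(S-A_j)\subseteq T\cup A_4.
\]
We have $f(A_{j-1})=\theta$, and $f(S-A_j)\le\theta$ by \eqref{eq:diff}. By the choice of $X$, we may apply \eqref{eq:out} with $B=S-A_j$ and then \eqref{eq:in} with $B=A_{j-1}$ to get
\[
f(Q\cup Y)=g(Q\cup Y)\le g(X\cup A_{j-1})\le g(X)\le k.
\]
Since $f(Y)\ge\theta+h$, Lemma~\ref{lem:insert} gives $f(Q\cup P)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e\in E(M)$. By Lemma~\ref{lem:minor}, the function $\lambda_M-\lambda_{M\setminus e}$ is largest at $E(M)-\{e\}$, where it equals $\lambda_M(\{e\})\le1$. So appending $e$ to an optimal layout of $M\setminus e$ shows that $M$ has path-width at most $k+1$.

Suppose that $\abs{E(M)}\ge31^{(k+2)^2}$. Take $S$ and $T$ from Proposition~\ref{prop:main} with $f=\lambda_M$ and $w=k+1$, and let $N$ be the minor on $S\cup T$ given by Theorem~\ref{thm:tutte}. It is a proper minor, so its path-width is at most $k$. By Lemma~\ref{lem:minor}, the proposition applies to $g=\lambda_N$. Thus $M$ has path-width at most $k$, a contradiction.
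\end{proof}

\section{Obstructions to linear rank-width}\label{sec:lrw}

Let $G$ be a simple graph. For $X\subseteq V(G)$, the \emph{cut-rank} $\rho_G(X)$ is the rank, over the binary field, of the submatrix of the adjacency matrix with rows $X$ and columns $V(G)-X$. This is a connectivity function~\cite{OS}, and its path-width is the \emph{linear rank-width} of $G$.

A \emph{local complementation} at a vertex replaces the subgraph induced on its neighbors with the complement of that subgraph. A \emph{pivot} on an edge $uv$ consists of local complementations at $u$, $v$, and $u$ in turn. Neither operation changes the cut-rank function~\cite{Oum}. The \emph{vertex-minors} of $G$ are the induced subgraphs of the graphs obtained from $G$ by local complementations, and the \emph{pivot-minors} are defined in the same way from pivots. The graph $G$ is an \emph{excluded pivot-minor} (or \emph{vertex-minor}) for a class if it is outside the class, while all of its pivot-minors (or vertex-minors) with fewer vertices are inside.

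We only need the counterparts of Theorem~\ref{thm:tutte} and Lemma~\ref{lem:minor}.

\begin{theorem}[Oum~\cite{Oum}]\label{thm:oum}
For disjoint sets $S$ and $T$ of vertices of a graph $G$, some pivot-minor $H$ of $G$ with vertex set $S\cup T$ satisfies
\[
\rho_H(S)=\min_{S\subseteq Z\subseteq V(G)-T}\rho_G(Z).
\]
\end{theorem}

\begin{lemma}\label{lem:pivot}
If $H$ is a pivot-minor of $G$, then $\rho_H$ is a reduction of $\rho_G$.
\end{lemma}
\begin{proof}
As pivots preserve the cut-rank function, we may assume that $H=G-D$ for some $D\subseteq V(G)$. For $X\subseteq V(H)$, consider the matrix defining $\rho_G(X)$. The difference $\rho_G(X)-\rho_H(X)$ is the largest number of columns in $D$ that are linearly independent modulo the span of the columns outside $D$. Enlarging $X$ within $V(H)$ adds rows and removes columns outside $D$, and both changes preserve such independence.
\end{proof}

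\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $v\in V(G)$. Since $\rho_G-\rho_{G-v}\le1$, appending $v$ to an optimal layout of $G-v$ shows that $G$ has linear rank-width at most $k+1$. Suppose that $\abs{V(G)}\ge31^{(k+2)^2}$. Take $S$ and $T$ from Proposition~\ref{prop:main} with $f=\rho_G$ and $w=k+1$, and let $H$ be given by Theorem~\ref{thm:oum}. Then $H$ has fewer vertices than $G$, so its linear rank-width is at most $k$. By Lemma~\ref{lem:pivot} and the proposition, the same is true of $G$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
H.~L. Bodlaender and T.~Kloks.
Efficient and constructive algorithms for the pathwidth and treewidth of graphs.
\emph{J. Algorithms}, 21:358--402, 1996.

\bibitem{DS}
L.~E. Dubins and E.~H. Spanier.
How to cut a cake fairly.
\emph{Amer. Math. Monthly}, 68:1--17, 1961.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
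\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{GGRW}
J.~F. Geelen, A.~M.~H. Gerards, N.~Robertson, and G.~Whittle.
On the excluded minors for the matroids of branch-width $k$.
\emph{J. Combin. Theory Ser. B}, 88:261--265, 2003.

\bibitem{GGW}
J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle.
Branch-width and well-quasi-ordering in matroids and graphs.
\emph{J. Combin. Theory Ser. B}, 84:270--290, 2002.

\bibitem{GPRTW}
A.~C. Giannopoulou, M.~Pilipczuk, J.-F. Raymond, D.~M. Thilikos, and M.~Wrochna.
Cutwidth: obstructions and algorithmic aspects.
\emph{Algorithmica}, 81:557--588, 2019.

\bibitem{JKO}
J.~Jeong, E.~J. Kim, and S.~Oum.
The ``art of trellis decoding'' is fixed-parameter tractable.
\emph{IEEE Trans. Inform. Theory}, 63:7178--7205, 2017.

\bibitem{Kalampakas}
A.~Kalampakas.
Finite tests and low-rank excluded minors for matroid path-width two.
arXiv:2611.01969, 2026.

\bibitem{KKKO}
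M.~M. Kant\'e, E.~J. Kim, O.~Kwon, and S.~Oum.
Obstructions for matroids of path-width at most $k$ and graphs of linear rank-width at most $k$.
\emph{J. Combin. Theory Ser. B}, 160:15--35, 2023. arXiv:2109.12291.

\bibitem{KK}
M.~M. Kant\'e and O.~Kwon.
An upper bound on the size of obstructions for bounded linear rank-width.
arXiv:1412.6201, 2014.

\bibitem{Lagergren}
J.~Lagergren.
Upper bounds on the size of obstructions and intertwines.
\emph{J. Combin. Theory Ser. B}, 73:7--40, 1998.

\bibitem{Nagamochi}
H.~Nagamochi.
Linear layouts in submodular systems.
In \emph{Algorithms and Computation (ISAAC 2012)}, Lecture Notes in Comput. Sci. 7676, pages 475--484. Springer, 2012.

\bibitem{Oum}
S.~Oum.
Rank-width and vertex-minors.
\emph{J. Combin. Theory Ser. B}, 95:79--100, 2005.

\bibitem{OS}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B}, 96:514--528, 2006.

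\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. XX. Wagner's conjecture.
\emph{J. Combin. Theory Ser. B}, 92:325--357, 2004.

\bibitem{Tutte}
W.~T. Tutte.
Menger's theorem for matroids.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:49--53, 1965.

\end{thebibliography}
\end{document}
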